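\documentclass[11pt]{amsart}
\usepackage{mathpazo,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theoremintro}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\tT}{\widetilde{\mathcal T}}
\newcommand{\Mr}{\mathcal M^{\mathrm{rig}}}
\newcommand{\uS}{\underline S}
\newcommand{\uM}{\underline M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
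\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[The arithmetic Torelli map via the Fermat cubic]
{The arithmetic Torelli map for cubic surfaces via the Fermat cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The period map of Allcock, Carlson and Toledo sends a complex cubic
surface to an abelian fivefold with Eisenstein multiplication. Achter
proved that it comes from an open immersion of moduli stacks over
$\ZZ[\zeta_3,1/6]$. We give a short proof, which reduces the theorem to
the fact that the Hesse pencil of plane cubics is nonconstant to first
order. The argument is valid over $\ZZ[\zeta_3,1/3]$, the ring
predicted by Kudla and Rapoport.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex cubic surface is the branch locus of a cyclic triple
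cover of $\PP^3$. The cover is a cubic threefold, and its intermediate
Jacobian is a principally polarized abelian fivefold on which
$\ZZ[\zeta_3]$ acts with signature $(4,1)$. Let $\cS$ and $\cM$ be the
moduli stacks of such surfaces and such fivefolds. The six units of
$\ZZ[\zeta_3]$ act on every object of $\cM$, whereas a general cubic
surface has no nontrivial automorphism. One therefore compares $\cS$
with the stack $\Mr$ in which these scalars have been divided out.
Allcock, Carlson and Toledo \cite{act} proved that the period map
$\tau_\CC:\cS_\CC\to\Mr_\CC$ is an open immersion. We give a short
proof of its arithmetic counterpart.

\begin{theoremintro}\label{thA}
The map $\tau_\CC$ is the complex fiber of an open immersion
\[
\tau:\cS\longrightarrow\Mr
\]
of stacks over $\ZZ[\zeta_3,1/3]$. Moreover, $\tau$ lifts to a morphism
$\cS\to\cM$, which identifies $\cS\times B(\ZZ[\zeta_3]^\times)$ with
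an open substack of $\cM$.
\end{theoremintro}

Over $\ZZ[\zeta_3,1/6]$, this is the main theorem of Achter
\cite{achter}. (There the target is written $\cM$; the scalars are
divided out implicitly, when it is presented as the quotient of a level
cover by a projective orthogonal group.) We know of no earlier proof
which includes the prime $2$.

Along the way we construct intermediate Jacobians over the scheme
$\tT$ of smooth cubic forms in five variables.

\begin{theoremintro}\label{thB}
The intermediate Jacobian map $\tT_\CC\to\mathcal A_{5,\CC}$ is the
complex fiber of a morphism $\tT\to\mathcal A_5$ over $\ZZ$.
\end{theoremintro}

\subsection{Algebraic period maps}

Theorem \ref{thB} is a case of a conjecture of Deligne
\cite[3.3]{deligne}. Achter \cite{achter} proved it over $\ZZ[1/2]$ by
constructing relative Prym varieties and descending them. Ciurca
\cite{ciurca} proved it over $\ZZ$, by developing Prym theory in
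characteristic $2$ and applying extension theorems for abelian schemes.

We use the Albanese variety of the surface of lines instead. Over a
field this is an old idea \cite{bsd,cg}. It is mentioned in
\cite[\S3.2]{achter}, but is set aside there because relative Albanese
schemes are not available in general. In the case at hand their
existence follows from the value of a single cohomology group, which we
compute by the Koszul method of Altman and Kleiman \cite{ak}.

\subsection{Occult period maps}

Kudla and Rapoport \cite[\S9]{kroccult} descended $\tau_\CC$ to
$\QQ(\zeta_3)$ and conjectured that it extends over
$\ZZ[\zeta_3,1/3]$. To show that the extension is an open immersion
away from $2$, the proof in \cite{achter} first shows that it is
injective on points, using Beauville's Torelli theorem in positive
characteristic \cite{beauville} and a comparison of markings with level
structures. It then shows that the map is finite onto its image. This
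requires extending it to compactifications, by a lemma of Faltings, and
studying theta divisors along the boundary. A later construction
\cite{achteroccult}, which also inverts $2$, uses lattice-polarized K3
surfaces and integral canonical models of Shimura varieties.

\subsection{The present approach}

Since $\tau_\CC$ is an open immersion, it is enough to show that $\tau$
is \'etale. The locus where this fails is a divisor which misses the
generic fiber, hence a union of closed fibers. So it is enough to test
one surface in each characteristic, and we take the Fermat cubic. Its
symmetries reduce the test to one tangent direction, that of the pencil
\[
x_1^3+x_2^3+x_3^3+t\,x_1x_2x_3+x_4^3=0 .
\]
Along this pencil, the plane cubic $x_4=0$ is a direct factor of the
abelian fivefold, as one sees over $\CC$ by intersecting two cones. The
plane cubic moves to first order, and therefore so does the fivefold.

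Thus the proof needs no Prym varieties, no Torelli theorem in positive
characteristic, no level structures, no extension theorem for abelian
schemes and no compactification. From the theory of periods it takes
only the two statements over $\CC$ recalled in Section
\ref{sscomplex}. The cones are classical; Roulleau \cite{roulleau} used
them to study the intermediate Jacobians of this same pencil over
$\CC$. The symmetries of the Fermat surface are used in
\cite[\S11]{act} to locate its period point.

\subsection{Outline}

Section \ref{secmoduli} fixes notation and states the results we quote.
Theorem \ref{thB} is proved in Section \ref{secthreefolds}, and Theorem
\ref{thA} in Section \ref{secsurfaces}. Section \ref{secimage} is a
supplement, in which the extension of $\tau$ to stable and semistable
surfaces is deduced from Theorem \ref{thA}.

\section{Moduli spaces}\label{secmoduli}

Put $E=\QQ(\zeta_3)\subset\CC$, $\cO_E=\ZZ[\zeta_3]$ and
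$R=\cO_E[1/3]$. Threefolds are treated over $\ZZ$, and surfaces
over $R$.

\subsection{Cubics}

Let $\tT\subset\mathbb A^{35}_\ZZ$ and $\tS\subset\mathbb A^{20}_R$ be
the open subschemes of smooth cubic forms in $x_0,\dots,x_4$ and in
$x_1,\dots,x_4$, respectively. With $g\in\GL_4$ acting by
$f\mapsto f\circ g^{-1}$, the stack of smooth cubic surfaces is
\[
\cS=[(\tS/\mathbb G_m)/\PGL_4]=[\tS/(\GL_4/\mu_3)].
\]
It is a separated Deligne--Mumford stack \cite{benoist}, smooth of
relative dimension $4$ over $R$. The discriminant $\delta(f)$, that is,
the resultant of the four partial derivatives of $f$, is a unit on
$\tS$ and satisfies $\delta(f\circ g)=\det(g)^{24}\delta(f)$
\cite{demazure}.

\subsection{Abelian varieties}

An object of $\cM$ over an $R$-scheme is a principally polarized
abelian scheme of relative dimension $5$ with an action of $\cO_E$,
such that $\zeta_3$ preserves the polarization and has eigenvalues
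$\zeta_3$ and $\zeta_3^{-1}$ on the Lie algebra with multiplicities $4$
and $1$. This is a separated Deligne--Mumford stack, smooth of relative
dimension $4$ over $R$ \cite[\S2]{krii}. Let $\Mr$ be its
rigidification along $\cO_E^\times$ \cite[\S5.1]{acv}. The map
$\cM\to\Mr$ is a gerbe banded by the constant group $\cO_E^\times$, and
in particular is \'etale.

We use two standard rigidity properties of homomorphisms of abelian
schemes over a connected Noetherian base.
\begin{enumerate}
\item[(R1)] Two homomorphisms which agree on one geometric fiber are
equal \cite[Cor.~6.2]{git}.
\item[(R2)] A homomorphism which is an isomorphism, or a principal
polarization, on one geometric fiber is so over the whole base.
\end{enumerate}
Property (R2) holds because symmetry is governed by (R1), while the
degree of a homomorphism and the index of a nondegenerate line bundle
are locally constant. We also use the following criterion
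\cite[Thms.~9.4.8 and 9.5.4, Prop.~9.5.20]{kleiman}.
\begin{enumerate}
\item[(P)] Let $X\to S$ be smooth and projective with geometrically
connected fibers, where $S$ is reduced and Noetherian. If the group
schemes $\Pic^0(X_s)$ are smooth and all of the same dimension, then
they are the fibers of an abelian scheme $\Pic^0_{X/S}$, open in
$\Pic_{X/S}$.
\end{enumerate}
The dual of $\Pic^0_{X/S}$ is then the Albanese scheme $\Alb_{X/S}$. It
is functorial in $X$ and commutes with base change. As over a field, a
line bundle on $X\times_SX$ induces a homomorphism
$\Alb_{X/S}\to\Pic^0_{X/S}$.

\subsection{The complex fiber}\label{sscomplex}

The first statement below is due to Clemens and Griffiths
\cite[\S11]{cg}; see also \cite[Ch.~5, \S3]{huybrechts}. The second is
\cite[2.2, Lem.~2.6, Thm.~2.20]{act}, in the language of
\cite[\S\S3, 5]{kroccult}; see also \cite{zheng} for the orbifold
structure.

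\begin{enumerate}
\item[(C1)] Let $Z$ be a smooth complex cubic threefold and $F$ its
surface of lines. The map $H_1(F,\ZZ)\to H_3(Z,\ZZ)$, which sends a
loop to the cycle swept out by the corresponding lines, identifies
$\Alb(F)$ with the intermediate Jacobian of $Z$. The divisor in
$F\times F$ of pairs of incident lines induces, up to sign, the
principal polarization given by the intersection form on $H_3(Z,\ZZ)$.
\item[(C2)] For $f\in\tS(\CC)$, one of the two automorphisms
$x_0\mapsto\zeta_3^{\pm1}x_0$, which we call $\gamma$, makes the
intermediate Jacobian of $x_0^3+f=0$ an object of $\cM(\CC)$. The
resulting map $\tau_\CC:\cS_\CC\to\Mr_\CC$ is an open immersion of
complex orbifolds.
\end{enumerate}

\section{Cubic threefolds}\label{secthreefolds}

In this section we show that the scheme $\cF\to\tT$ of lines on the
universal cubic threefold satisfies (P), and we polarize its Albanese
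scheme.

The normal bundle of a line in a smooth cubic threefold has degree $0$
and embeds in $\cO(1)^{\oplus3}$. It is therefore $\cO\oplus\cO$ or
$\cO(1)\oplus\cO(-1)$, and has $h^0=2$ and $h^1=0$. Hence the
projective morphism $\cF\to\tT$ is smooth of relative dimension $2$.

\subsection{Algebraically closed fields}

The following computation goes back to \cite{ak}. We give a proof which
treats all characteristics at once.

\begin{lemma}\label{lemh1}
Let $F$ be the surface of lines on a smooth cubic threefold over an
algebraically closed field. Then $h^0(F,\cO_F)=1$ and
$h^1(F,\cO_F)=5$.
\end{lemma}

\begin{proof}
Let $G$ be the six-dimensional Grassmannian of lines in $\PP^4$, and
let $W$ be the bundle on $G$ with fibers $H^0(\ell,\cO(1))$. Then
$\det W=\cO(1)$ and $\omega_G=\cO(-5)$. The surface $F$ is the zero
scheme of a regular section of the rank four bundle $N=\Sym^3W$, so the
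Koszul complex $\bigwedge^\bullet N^\vee$ resolves $\cO_F$. Call a
bundle \emph{acyclic} if all of its cohomology vanishes.

Let $p$ and $q$ be the projections from $\{(x,\ell):x\in\ell\}$ to
$\PP^4$ and $G$. For $a\ge0$, the bundles $(\Sym^aW)(b)$ and
$p^*\cO(a)\otimes q^*\cO(b)$ have the same cohomology. The map $p$ is a
$\PP^3$-bundle, $q^*\cO(1)$ has degree one on its fibers, and
$\omega_p=p^*\cO(3)\otimes q^*\cO(-4)$. Pushing forward along $p$, we
find:
\begin{enumerate}
\item[(a)] $(\Sym^aW)(b)$ is acyclic for $-3\le b\le-1$;
\item[(b)] the cohomology of $(\Sym^4W)(-4)$ is $H^0(\PP^4,\cO(1))$,
placed in degree $3$.
\end{enumerate}

Applying representations of $\GL_2$ to $W$ gives an exact functor to
bundles on $G$. Call a weight $(m,n)$ \emph{small} if $m,n\ge-3$ and
$m+n<0$. We claim that a representation with only small weights gives
an acyclic bundle. It suffices to treat a simple one, of highest weight
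$(m,n)$ with $m\ge n$. Then $-3\le n\le-1$, so
$\Sym^{m-n}\otimes\det^n$ gives an acyclic bundle by (a). Its
composition factors are the given representation, once, and others with
small weights and a smaller value of $m-n$. The claim follows by
induction on $m-n$.

The weights of $N$ are $(3,0),(2,1),(1,2),(0,3)$. By the claim,
$N^\vee$ and $N^\vee(1)$ are acyclic. So is
$\bigwedge^3N^\vee=N(-6)$, which is Serre dual to $N^\vee(1)$. The
Serre dual of $\bigwedge^2N^\vee$ is $(\bigwedge^2N)(-5)$. Its weights
are small except for $(0,-4)$ and $(-4,0)$, each of which occurs once,
and the same holds for $(\Sym^4W)(-4)$. Both bundles therefore have the
cohomology of their common composition factor of highest weight
$(0,-4)$. By (b), the cohomology of $\bigwedge^2N^\vee$ is
five-dimensional and lies in degree $3$. Finally, $\cO_G$ and
$\bigwedge^4N^\vee=\cO(-6)$ have cohomology only in degrees $0$ and
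$6$, respectively.

Thus the spectral sequence
$H^j(G,\bigwedge^iN^\vee)\Rightarrow H^{j-i}(F,\cO_F)$ has nonzero
terms only for $(i,j)=(0,0),(2,3),(4,6)$. A differential lowers $i$ and
raises $j-i$, so all differentials vanish.
\end{proof}

\subsection{The universal family}

The next statement contains Theorem \ref{thB}.

\begin{theorem}\label{thJ}
The Albanese scheme $J=\Alb_{\cF/\tT}$ exists and has relative
dimension $5$. It carries a principal polarization $\lambda$ such that
$(J,\lambda)_\CC$ is the family of intermediate Jacobians.
\end{theorem}

\begin{proof}
Let $F$ be a geometric fiber of $\cF$. By Lemma \ref{lemh1}, $F$ is
connected and the tangent space of $\Pic^0(F)$ has dimension $5$. The
dimension of $\Pic^0(F)$ is $b_1(F)/2$. By smooth and proper base change
this number can be computed on a complex fiber, where it equals
$h^1(\cO)=5$. So $\Pic^0(F)$ is smooth of dimension $5$, and (P)
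applies.

Take the incidence divisor over the generic point of $\tT$. Its closure
in the regular scheme $\cF\times_{\tT}\cF$ is a Cartier divisor, and so
induces a homomorphism $\lambda:J\to\hat J$. Choose a complex point of
$\tT$ lying over the generic point. By (C1), after a change of sign if
necessary, $\lambda$ is the polarization of the intermediate Jacobian
at that point. By (R2) it is a principal polarization of $J$. Over the
connected manifold $\tT(\CC)$, the map in (C1) is an isomorphism of
variations of Hodge structure. It matches the two polarizations at one
point, and hence everywhere.
\end{proof}

If $Z\subset\PP^4_S$ is defined by a form in $\tT(S)$, we write $J(Z)$
for the pullback of $J$ to $S$.

\section{Cubic surfaces}\label{secsurfaces}

From now on the base is $R$. We construct $\tau$, compute its
differential at the Fermat surface, and deduce Theorem \ref{thA}.

\subsection{The Torelli map}

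For $f$ in $\tS$, consider the smooth cubic threefold
\[
Z_f:\quad x_0^3+\delta(f)\,f(x_1,\dots,x_4)=0 .
\]
A cube root of $\delta(f)$, which exists \'etale locally, identifies
$Z_f$ with $x_0^3+f=0$. The factor $\delta(f)$ is there to make the
family descend to $\cS$.

\begin{proposition}\label{propsigma}
The rule $f\mapsto J(Z_f)$ defines a morphism $\sigma:\cS\to\cM$. Its
composition $\tau$ with $\cM\to\Mr$ has complex fiber $\tau_\CC$.
\end{proposition}

\begin{proof}
The automorphism $\gamma$ acts on $Z_f$, hence on its surface of lines
and on $J(Z_f)$. At a complex point it satisfies
$1+\gamma+\gamma^2=0$, preserves $\lambda$ and has signature $(4,1)$,
by (C2). The first two properties hold on all of $\tS$ by (R1). So does
the third, since $3$ is invertible and the eigenspaces are therefore
subbundles. We obtain an object of $\cM(\tS)$.

For $g\in\GL_4$, the map
\[
(x_0,x)\longmapsto(\det(g)^{-8}x_0,\;gx)
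\]
takes $Z_f$ to $Z_{f\circ g^{-1}}$ and commutes with $\gamma$. A scalar
$t\in\mu_3$ acts trivially on $\PP^4$, since $t^{-32}=t$. Thus the
action of $\GL_4/\mu_3$ on $\tS$ lifts to the family $J(Z_f)$. It
preserves $\lambda$, by (R1) applied at a complex point of the
connected scheme $(\GL_4/\mu_3)\times\tS$. So our object descends to
$\cS$.

Over $\CC$, the local identifications of $Z_f$ with $x_0^3+f=0$ respect
the action of $\GL_4$, and agree with one another, up to powers of
$\gamma$. These act trivially in $\Mr$, so the complex fiber of $\tau$
is $\tau_\CC$.
\end{proof}

\subsection{The Hesse pencil}

Let $H=\Spec R[t,(t^3+27)^{-1}]$ and
$h_t=x_1^3+x_2^3+x_3^3+tx_1x_2x_3$. Over $H$ we have a smooth cubic
threefold and a smooth plane cubic on it,
\[
Z:\ x_0^3+h_t+x_4^3=0,\qquad\qquad C=Z\cap\{x_0=x_4=0\}.
\]
We make $C$ an elliptic curve with origin $o=(1:-1:0)$. The line
$3x_1+3x_2=tx_3$ cuts out the divisor $3o$, so $C$ is embedded in its
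plane by $|3o|$.

\begin{lemma}\label{lemfactor}
The elliptic curve $C$ is a direct factor of the abelian scheme $J(Z)$
over $H$.
\end{lemma}

\begin{proof}
Put $v_1=(1:0:0:0:-1)$ and $v_2=(1:0:0:0:-\zeta_3)$. The line joining
$v_i$ to any point of $C$ lies on $Z$. This gives two maps from $C$ to
the surface of lines, and hence two homomorphisms $u_1,u_2:C\to J(Z)$.
It suffices to show that
\[
\phi=\hat u_2\circ\lambda\circ u_1:C\longrightarrow\hat C
\]
is an isomorphism, for then $\phi^{-1}\hat u_2\lambda$ is a left
inverse of $u_1$. By (R2), we may check this at a complex point of $H$.

For a loop $\alpha$ on $C$, let $c_i(\alpha)$ be the $3$-cycle swept
out by the lines joining $v_i$ to the points of $\alpha$. By (C1), the
bilinear form on $H_1(C,\ZZ)$ which corresponds to $\phi$ is, up to
sign, $(\alpha,\beta)\mapsto c_1(\alpha)\cdot c_2(\beta)$. Take
$\alpha$ and $\beta$ transverse. The cycles $c_1(\alpha)$ and
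$c_2(\beta)$ lie in the hyperplanes $x_4=-x_0$ and $x_4=-\zeta_3x_0$.
They therefore meet only in the plane of $C$, that is, at the points
$x\in\alpha\cap\beta$. Let $\ell_i$ be the line joining such an $x$ to
$v_i$. Since $v_1$, $v_2$ and the plane of $C$ span $\PP^4$, we have
\[
T_xZ=T_xC\oplus T_x\ell_1\oplus T_x\ell_2 .
\]
The tangent spaces of the two cycles are $T_x\alpha\oplus T_x\ell_1$
and $T_x\beta\oplus T_x\ell_2$. So the cycles meet transversally at $x$
and, as the $\ell_i$ are complex, with the same sign as $\alpha$ and
$\beta$ do on $C$. Hence
$c_1(\alpha)\cdot c_2(\beta)=\alpha\cdot\beta$. This form is
unimodular, so $\phi$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lemfermat}
Let $k$ be an algebraically closed field over $R$. The differential of
$\sigma_k$ is injective at the Fermat form
$f_0=x_1^3+x_2^3+x_3^3+x_4^3$.
\end{lemma}

\begin{proof}
The tangent space of $\cS_k$ at $f_0$ is the space of cubic forms
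modulo the span of the forms $x_i\,\partial f_0/\partial x_j=3x_ix_j^2$.
The four squarefree cubic monomials are a basis of it. Since $\sigma$
is a morphism of stacks, the kernel of $d\sigma$ is stable under the
automorphisms of $f_0$. The diagonal group $\mu_3(k)^4$ acts on the
four monomials by distinct characters, and the symmetric group permutes
them transitively. So if the kernel is nonzero, it contains
$x_1x_2x_3$.

Suppose that it does. Let $Z_\eps$ and $C_\eps$ be the pullbacks of $Z$
and $C$ to the dual numbers $k[\eps]$ under $t\mapsto\eps$, and let
$Z_0$ and $C_0$ be their closed fibers. Every unit of $k[\eps]$ is a
cube, so $Z_\eps\cong Z_{f_0+\eps x_1x_2x_3}$. Our assumption thus
implies that $J(Z_\eps)$ is the trivial deformation
$J(Z_0)\otimes k[\eps]$. By Lemma \ref{lemfactor}, $C_\eps$ is the
kernel of an idempotent endomorphism of $J(Z_\eps)$. By (R1), this
endomorphism is the constant extension of its closed fiber. So there is
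an isomorphism of elliptic curves $C_\eps\cong C_0\otimes k[\eps]$
which is the identity modulo $\eps$.

Both curves are embedded by $|3o|$, so this isomorphism is induced by a
$3\times3$ matrix $1+\eps a$. Then, for some $c\in k$,
\[
h_0+\eps\,x_1x_2x_3=(1+\eps c)\cdot h_0\circ(1+\eps a).
\]
The coefficient of $\eps$ on the right lies in the ideal
$(x_1^2,x_2^2,x_3^2)$, and $x_1x_2x_3$ does not. This is a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

By (C2) and Proposition \ref{propsigma}, the generic fiber $\tau_E$ is
an open immersion.

We first show that $\tau$ is \'etale. Its source and target are smooth
over $R$ of the same relative dimension, so it fails to be \'etale
exactly where the section $\det(d\tau)$ of a line bundle vanishes. Let
$D\subset\tS$ be the preimage of this locus. Since $D$ misses the
generic fiber, each of its irreducible components has codimension one
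in $\tS$ and lies in a closed fiber of $\tS\to\Spec R$. These fibers
are open subsets of affine spaces, hence irreducible, so $D$ is a union
of whole fibers. But every fiber contains the Fermat form, which is not
in $D$ by Lemma \ref{lemfermat}. Hence $D$ is empty.

Now consider the diagonal
\[
\Delta:\cS\longrightarrow\cS\times_{\Mr}\cS .
\]
It is \'etale because $\tau$ is, and finite because $\cS$ and $\Mr$ are
separated Deligne--Mumford stacks. Its degree is therefore locally
constant. The degree is one on the generic fiber, and this fiber is
dense because the target of $\Delta$ is smooth over $R$. So $\Delta$ is
an isomorphism. Thus $\tau$ is an \'etale monomorphism, that is, an
open immersion.

Finally, $\sigma$ is a section of the gerbe $\cM\to\Mr$ over the open
substack $\tau(\cS)$. It therefore identifies the preimage of
$\tau(\cS)$ in $\cM$ with $\cS\times B(\cO_E^\times)$. \qed

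\section{The image and the boundary}\label{secimage}

In \cite[\S5]{achter}, the extension of $\tau$ to singular surfaces is
a step toward the open immersion. Here we recover it as a consequence.
We work with coarse spaces, since already over $\CC$ the two orbifold
structures differ along the nodal locus \cite[3.18--3.20]{act}.

Let $\uS\subset\uS_{\mathrm{st}}\subset\uS_{\mathrm{ss}}$ be the GIT
quotients over $R$ of the spaces of smooth, stable and semistable cubic
surfaces. Let $\uM$ be the common coarse space of $\cM$ and $\Mr$, and
let $\uM^*$ be its minimal compactification. We quote three facts.

\begin{enumerate}
\item[(i)] The scheme $\uS_{\mathrm{ss}}$ is normal, projective and
flat over $R$, and is the image of the open subscheme of semistable
forms in $\mathbb A^{20}_R$ \cite{seshadri}. In particular, its fibers
are irreducible. Its complex fiber is the weighted projective space
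$\PP(1,2,3,4,5)$ \cite[\S9.4.5]{dolgachev}.
\item[(ii)] The scheme $\uM^*$ is normal, projective and flat over $R$,
and its boundary strata are flat of relative dimension zero. All
geometric fibers of $\cM$ have the same number of connected components
\cite[Thm.~7.2.4.1, Cor.~6.4.1.2]{lan}. As $\cM$ is smooth and
$\cM_\CC$ is connected \cite[\S3]{kroccult}, the fibers of $\uM^*$ are
irreducible.
\item[(iii)] The map $\tau_\CC$ extends to an isomorphism
$\uS_{\mathrm{ss},\CC}\to\uM^*_\CC$ which takes
$\uS_{\mathrm{st},\CC}$ onto $\uM_\CC$
\cite[Thms.~3.17 and 8.2]{act}.
\end{enumerate}

\begin{theorem}\label{thboundary}
The open immersion $\uS\to\uM$ induced by $\tau$ extends to an
isomorphism $\uS_{\mathrm{ss}}\to\uM^*$ over $R$, which takes
$\uS_{\mathrm{st}}$ onto $\uM$. In particular, the stack of stable
cubic surfaces is homeomorphic to $\cM$.
\end{theorem}

\begin{proof}
We argue in the manner of Matsusaka and Mumford \cite{mm}. It suffices
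to work over the localization of $R$ at a nonzero prime; write $X$ and
$X'$ for $\uS_{\mathrm{ss}}$ and $\uM^*$ over this ring. The
isomorphism in (iii) is defined over $E$, because its restriction to a
dense open subset is. Gluing it to $\tau$ identifies
$U=X_E\cup\uS$ with an open subscheme of $X'$. The closed fibers of $X$
and $X'$ are irreducible and meet $U$, so the complement of $U$ has
codimension at least two in each.

Choose ample line bundles $L$ on $X$ and $L'$ on $X'$. Since
$\Pic(X_E)$ embeds in $\Pic(X_\CC)\cong\ZZ$, we may replace them by
positive powers which agree on $X_E$. On $U$ they then differ by a
divisor supported on the irreducible closed fiber. A multiple of such a
divisor is principal, so after taking a further power we have
$L|_U\cong L'|_U$. By normality,
\[
X=\Proj\bigoplus_{n\ge0}H^0(U,L^{\otimes n})
\cong\Proj\bigoplus_{n\ge0}H^0(U,{L'}^{\otimes n})=X'.
\]

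It remains to match $X\smallsetminus\uS_{\mathrm{st}}$ with
$X'\smallsetminus\uM$. Their generic fibers match by (iii), so it is
enough to see that each is the closure of its generic fiber. For the
second this follows from (ii). For the first, let $f$ be a semistable
but not stable form over an algebraically closed field of positive
characteristic. By the Hilbert--Mumford criterion, in suitable
coordinates all monomials of $f$ have nonnegative weight for some
nontrivial diagonal one-parameter subgroup of $\SL_4$. Lift the nonzero
coefficients of $f$ to the Witt vectors. In characteristic zero the
lifted form is not stable, by the same criterion, and it is semistable
because semistability is an open condition.
\end{proof}

\begin{remark}
The marked version in \cite[\S5]{achter} follows as well. Markings of
the $27$ lines, and level $(1-\zeta_3)$ structures up to sign, define
two $W(\mathrm E_6)$-torsors on $\cS$. Over $\CC$ they are connected
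and isomorphic \cite{act,mt}. Since $W(\mathrm E_6)$ has trivial
center, the isomorphism is unique. It therefore descends to $E$, and it
extends over $\cS$ by normality. Normalizing the two sides of Theorem
\ref{thboundary} in these covers gives the isomorphism of marked
spaces.
\end{remark}

\end{document}
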